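\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tbb}{\overline{tb}}

\begin{document}

\title[Legendrian large cables and overtwisted covers]{Legendrian large cables and overtwisted covers of solid tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCullough proved that a knot type with Legendrian large cables is represented by virtually overtwisted solid tori that do not thicken to standard neighborhoods, and so is not uniformly thick. We give a short proof of this theorem. In the universal cover of the solid torus, two lifts of the cable bound a strip, and a long piece of this strip yields an overtwisted disk. The construction uses only Legendrian approximation and stabilization. We also show that the $d$-fold cover is overtwisted whenever $d$ has a common factor with the winding number of the cable.
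\end{abstract}

\maketitle

\section{Introduction}

The \textit{uniform thickness property} of a knot type $K$ in $(S^{3},\xi_{std})$ was introduced by Etnyre and Honda \cite{EH} as a tool for classifying Legendrian cables. It lets one replace an arbitrary solid torus around $K$ by a standard neighborhood of a Legendrian knot, where the contact structure is known. One consequence they drew is that the Thurston-Bennequin invariant of a non-trivial $(p,q)$ cable of a uniformly thick knot is at most $pq$. Yasui \cite{Y} later found knots with cables that break this bound, and McCullough \cite{M} showed that any such cable forces a solid torus around $K$ to be virtually overtwisted. The purpose of this note is to prove McCullough's theorem by constructing the overtwisted disk directly.

\subsection{Large cables and uniform thickness}

A solid torus \textit{represents} $K$ if its core has knot type $K$. With $\lambda$ the Seifert longitude and $\mu$ the meridian, a simple closed curve on its boundary in the class $p[\lambda]+q[\mu]$ is a $(p,q)$ \textit{curve}. Its slope is $q/p$ and its knot type is the cable $K_{p,q}$. A solid torus $V$ \textit{thickens} to a solid torus $N$ if $V\subset N$ and a core of $V$ is a core of $N$. A \textit{standard neighborhood} of a Legendrian knot is a solid torus around it whose boundary is convex with two dividing curves, of slope equal to the Thurston-Bennequin invariant of the knot.

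Write $\tbb(K)$ for the maximal Thurston-Bennequin invariant of $K$. The \textit{contact width} $w(K)$ is the supremum of the dividing slopes of solid tori with convex boundary that represent $K$. Then $K$ is \textit{uniformly thick} if
\begin{enumerate}
\item $w(K)=\tbb(K)$, and
\item each solid torus representing $K$ thickens to a standard neighborhood of a Legendrian representative with $tb=\tbb(K)$.
\end{enumerate}

\begin{defn}[McCullough, \cite{M}]
A Legendrian representative $L$ of $K_{p,q}$ is \textit{large} if $|p|>1$ and $tb(L)>pq$. If such an $L$ exists for some $p$ and $q$, then $K$ has \textit{Legendrian large cables}.
\end{defn}

The result we reprove is Theorem 1.3 of \cite{M}. (Statement numbers for that paper refer to its arXiv version.)

\begin{thm}[McCullough, \cite{M}]\label{main}
Suppose that $K$ has Legendrian large cables. Then $K$ is represented by solid tori $V$ on which $\xi_{std}$ is virtually overtwisted. These solid tori do not thicken to a standard neighborhood of any Legendrian knot, and $K$ is not uniformly thick.
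\end{thm}

The idea of the proof is as follows. A large cable $L$ lies on a torus $T$, and the contact planes twist positively along $L$ relative to $T$. Cutting $T$ along $L$ gives an annulus with both of its edges on $L$. Since $|p|>1$, the two edges come apart in the universal cover of a solid torus around $T$, and we obtain an embedded periodic strip with Legendrian edges. Cut a long rectangle from this strip. Making its two short sides Legendrian costs a fixed amount of twisting, while the long sides gain twisting in proportion to their length. So a long enough rectangle gives a Legendrian unknot with $tb\geq0$.

The same observation, combined with the Bennequin-Eliashberg inequality, gives a second proof that is only a few lines long and that identifies overtwisted covers of small degree.

\begin{thm}\label{finite}
If $L$ is a large representative of $K_{p,q}$, then the solid torus $V$ in Theorem~\ref{main} can be chosen so that its connected $d$-fold cover is overtwisted for every $d$ with $\gcd(d,p)>1$.
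\end{thm}

For completeness we also recover McCullough's statements about slopes.

\begin{cor}\label{slope}
If $L$ is a large representative of $K_{p,q}$, then the solid torus $V$ in Theorem~\ref{main} can be chosen to have convex boundary of slope at least $q/p$. In particular, $w(K)>\tbb(K)$ if $q/p>\tbb(K)$.
\end{cor}

Yasui's knots $K^{m}$, $m\leq-5$, have $\tbb(K^{m})=-1$, and they have large $(n,-1)$ cables for $2\leq n\leq(3-m)/4$; see \cite{Y,M}. So Theorem~\ref{main} and Corollary~\ref{slope} also give Theorems 1.4 and 1.5 and Proposition 1.7 of \cite{M}.

\subsection{Earlier proofs and related arguments}

McCullough reduces Theorem~\ref{main} to the statement that a cable in a universally tight solid torus cannot twist positively \cite[Proposition 3.2]{M}, and we keep this reduction. He proves that statement in four stages. For a standard neighborhood it follows from theorems of Etnyre and Honda on Legendrian cables and torus knots. The other three stages allow more dividing curves, then rational slopes, and then both. Each builds an abstract thickening, and together they rely on Honda's classification and gluing theorems \cite{H}. Our construction replaces all four stages.

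Another route comes from work of Chakraborty, Etnyre and Min \cite{CEM}. They show that large cables correspond to balanced continued fraction blocks, and these are virtually overtwisted by the classification of tight structures on thickened tori. Building on this, Etnyre, Li and Tosun \cite{ELiT} proved that a large cable must be an $(n,-1)$ cable of a Lagrangian slice knot. Those papers give much finer information than we do, and we use neither of them.

Bounding the twisting of a Legendrian curve by lifting it to a cover and applying Bennequin's inequality is an established technique; see Kanda \cite{K}, Giroux \cite[Section 2]{Gi2}, and Etnyre, LaFountain and Tosun \cite[Section 3]{ELaT}. Etnyre and Ghrist \cite[Section 4]{EG} construct overtwisted disks that run through several fundamental domains in a cover of a solid torus, starting from the characteristic foliation on its boundary. Bounds on the total twisting of parallel components of a torus link appear in Dalton, Etnyre and Traynor \cite{DET}. What is added here is the use of the surface between two lifts of a single cable. We have not found this argument in the literature.

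\section{Background}

All contact structures are positive and co-oriented. A general reference for this section is \cite{Ge}.

Let $L$ be a Legendrian curve on a surface $F$, possibly in $\partial F$. At each point of $L$, the planes $\xi$ and $TF$ determine two lines in the normal plane of $L$. The \textit{twisting} $tw(L;F)$ is the number of right-handed full turns that the first line makes relative to the second. Once a metric is fixed it is a total angle divided by $2\pi$, so it can be added up arc by arc. It does not depend on the orientation of $L$, since reversing $L$ also reverses the orientation of the normal plane. If $L$ is a $(p,q)$ curve on the boundary $T$ of a solid torus in $S^{3}$, then its push-off along $T$ links it $pq$ times, and so
\begin{equation}\label{framing}
tw(L;T)=tb(L)-pq.
\end{equation}

An \textit{overtwisted disk} is an embedded disk $\Delta$ with Legendrian boundary and $tw(\partial\Delta;\Delta)=0$. A contact structure with no such disk is \textit{tight}; the standard structures on $S^{3}$ and $\R^{3}$ are tight by Bennequin's theorem \cite{B}. A tight structure is \textit{universally tight} if its lift to the universal cover is tight, and \textit{virtually overtwisted} otherwise. For a solid torus the latter is the same as having an overtwisted finite cover, since a compact disk in $D^{2}\times\R$ embeds in $D^{2}\times\R/d\Z$ for large $d$.

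We need two local operations on knots. In a Darboux chart, both consist of drawing zigzags in the front projection.
\begin{enumerate}
\item[(A)] \textit{Legendrian approximation.} If a knot is Legendrian outside a compact subset of an open set $U$, then a smooth ambient isotopy supported in $U$ takes it to a Legendrian knot. See \cite[Section 3.3]{Ge}.
\item[(S)] \textit{Stabilization.} If $L\subset F$ is Legendrian, then a smooth ambient isotopy supported in a small ball takes $(F,L)$ to a pair $(F',L')$ with $L'$ Legendrian and $tw(L';F')=tw(L;F)-1$.
\end{enumerate}
By (S), an embedded disk with Legendrian boundary and $tw(\partial\Delta;\Delta)\geq0$ can be isotoped to an overtwisted disk.

Finally, we recall the local model that gives standard neighborhoods their name.

\begin{thm}[Kanda, \cite{K}; see also {\cite[Proposition 4.3]{H}}]\label{model}
A tight solid torus whose boundary is convex with two dividing curves of integer slope is contactomorphic to a solid torus around $S^{1}\times\{0\}$ in $\left(S^{1}\times\R^{2},\ker(dz-y\,dx)\right)$, where $x\in S^{1}$.
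\end{thm}

The universal cover of this model lies in the standard $\R^{3}$, so standard neighborhoods are universally tight. As in \cite{M}, this is how thickenings are ruled out. It plays no part in finding the overtwisted disk.

\section{Cables in the Universal Cover}

In this section we prove Theorem~\ref{main}. It rests on the next proposition, which assumes nothing about the characteristic foliation on the boundary.

\begin{prop}\label{key}
Let $\xi$ be a contact structure on a solid torus $V$, let $T$ be a boundary parallel torus in the interior of $V$, and let $L\subset T$ be a Legendrian $(p,q)$ curve with $|p|>1$. If $tw(L;T)>0$, then the universal cover of $V$ contains an overtwisted disk.
\end{prop}

We first deduce the theorem, and then prove the proposition.

\subsubsection*{Proof of Theorem~\ref{main}}

Let $L$ be a large representative of $K_{p,q}$. By isotopy extension, $L$ is a $(p,q)$ curve on the boundary $T$ of some solid torus representing $K$. Let $V$ be any solid torus obtained from this one by adding a collar. By \eqref{framing} we have $tw(L;T)>0$, so the universal cover of $V$ is overtwisted by Proposition~\ref{key}. Since $V\subset(S^{3},\xi_{std})$ is tight, it is virtually overtwisted.

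If $V$ thickens to $N$, then $\pi_{1}(V)\to\pi_{1}(N)$ is an isomorphism. The universal cover of $N$ therefore contains that of $V$, and is overtwisted. Standard neighborhoods are universally tight, so $N$ is not one. Thus condition (2) in the definition of uniform thickness fails for $K$. \qed

\subsubsection*{Proof of Proposition~\ref{key}}

Put $n=tw(L;T)>0$, and orient $L$ so that $p>1$. Let $D^{2}\subset\mathbb{C}$ be the disk of radius $2$. Every essential simple closed curve on a torus is isotopic to a linear one, so we can choose coordinates $(\zeta,z)$ on $V=D^{2}\times\R/\Z$ in which
\[
T=\{|\zeta|=1\},\qquad L=\{(e^{2\pi iqz/p},\,z\bmod1)\mid z\in\R\}.
\]
Lift $\xi$, and a metric on $V$, to $\widetilde{V}=D^{2}\times\R$.

\smallskip
\textit{The strip.} For $u\in\R$ consider the helix
\[
\ell_{u}=\{(e^{2\pi i(qz+u)/p},\,z)\mid z\in\R\}\subset\widetilde{V}.
\]
Two helices $\ell_{u}$ and $\ell_{u'}$ are disjoint unless $u-u'\in p\Z$. Since $p>1$, the union
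\[
\Sigma=\bigcup_{0\leq u\leq1}\ell_{u}
\]
is an embedded copy of $[0,1]\times\R$, and it projects into $T$. Since $q$ is invertible modulo $p$, the preimage of $L$ is the union of the $\ell_{u}$ with $u\in\Z$. So both edges $\ell_{0}$ and $\ell_{1}$ of $\Sigma$ are Legendrian. A segment of either edge of height $p$ projects once around $L$, and hence the contact planes make $n$ full turns along it relative to $\Sigma$. The deck transformation $\tau(\zeta,z)=(\zeta,z+p)$ preserves $\Sigma$, the contact structure and the metric.

\smallskip
\textit{One disk.} Take the rectangle $\Sigma\cap\{|z|\leq3\}$, and round its corners inside $\{|z|>2\}$. Its boundary is Legendrian where $|z|\leq2$. By (A), an ambient isotopy supported in $\{|z|>1\}$ makes the whole boundary Legendrian. The result is an embedded disk $\Delta_{0}$ with Legendrian boundary that coincides with $\Sigma$ in the slab $\{|z|\leq1\}$. Let $c=tw(\partial\Delta_{0};\Delta_{0})$.

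\smallskip
\textit{Longer disks.} Cut $\Delta_{0}$ along the arc in which it meets $\{z=0\}$, and insert $k\geq1$ periods of the strip:
\[
\Delta_{k}=\bigl(\Delta_{0}\cap\{z\leq0\}\bigr)\;\cup\;\bigl(\Sigma\cap\{0\leq z\leq kp\}\bigr)\;\cup\;\tau^{k}\bigl(\Delta_{0}\cap\{z\geq0\}\bigr).
\]
The three pieces lie in $\{z\leq0\}$, $\{0\leq z\leq kp\}$ and $\{z\geq kp\}$, and their union agrees with $\Sigma$ near the levels $z=0$ and $z=kp$. So $\Delta_{k}$ is a smoothly embedded disk, and its boundary is Legendrian. The first and third pieces together contribute $c$ to the twisting of the boundary. Each edge of the middle piece contributes $kn$, whichever way it is traversed. Hence
\[
tw(\partial\Delta_{k};\Delta_{k})=c+2kn.
\]
This is non-negative for large $k$, and then (S) turns $\Delta_{k}$ into an overtwisted disk. \qed

\begin{rem}
The hypothesis $|p|>1$ was used only to see that $\Sigma$ is embedded, and it cannot be dropped. The core of a standard neighborhood lies on boundary parallel tori as a $(1,q)$ curve for every $q$, and it twists positively relative to them when $q$ is sufficiently negative.
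\end{rem}

\section{Finite Covers and Boundary Slopes}

The proof of Theorem~\ref{main} is complete, and we turn to the two complements. We keep $L\subset T\subset V$ as in that proof.

The first complement uses the Bennequin-Eliashberg inequality \cite{El} in the following form. If $F$ is a compact, connected, oriented surface embedded in a tight contact 3-manifold, and $\partial F$ is non-empty with Legendrian components $L_{1},\dots,L_{r}$, then
\begin{equation}\label{BE}
\sum_{i=1}^{r}tw(L_{i};F)\leq-\chi(F).
\end{equation}

\subsubsection*{Proof of Theorem~\ref{finite}}

Let $g=\gcd(d,p)>1$. In the $g$-fold cover of $V$, the preimage of $T$ is a torus. The preimage of $L$ consists of $g$ parallel Legendrian curves on this torus, each mapping diffeomorphically to $L$. Two adjacent ones, $L_{1}$ and $L_{2}$, bound an embedded annulus $A$ in the torus, and
\[
tw(L_{1};A)+tw(L_{2};A)=2\,tw(L;T)>0=-\chi(A).
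\]
By \eqref{BE} the $g$-fold cover is overtwisted. The $d$-fold cover is a cover of it, and overtwisted disks lift. \qed

\medskip
The second complement concerns dividing curves, so it needs convex surface theory \cite{Gi1,H}. The convex torus in the proof is found as in \cite[proof of Theorem 1.4]{M}.

\subsubsection*{Proof of Corollary~\ref{slope}}

Choose the collar so that $\partial V$ is convex. Applying (S) repeatedly inside $V$, we get a boundary parallel torus $T'$ and a Legendrian $(p,q)$ curve $L'\subset T'$ with $tw(L';T')=0$. Since this twisting is not positive, $T'$ can be made convex by a small isotopy fixing $L'$, and its dividing set $\varGamma$ then satisfies $\#(L'\cap\varGamma)=-2\,tw(L';T')=0$ \cite[Section 3]{H}. The dividing curves are essential because $V$ is tight, so they have slope $q/p$. In a tight solid torus with convex boundary, the slope of a boundary parallel convex torus is at most the slope of the boundary \cite[Section 4]{H}. Therefore $\partial V$ has slope at least $q/p$. \qed

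\begin{rem}
We showed that $V$ does not thicken to any universally tight solid torus. This includes every tight solid torus $N$ with convex boundary of integer slope, whatever the number of dividing curves, as one sees from the usual proof of Theorem~\ref{model} (compare \cite[Lemma 3.4]{M}). Use Giroux flexibility to rule $\partial N$ by meridians, and let $\Delta$ be a convex meridional disk bounded by a ruling curve. It has no closed dividing curves, so the invariant structure that it determines on $\Delta\times\R$ is tight by Giroux's criterion. The quotient $\Delta\times\R/\Z$ has the same dividing sets as $N$, both on the boundary and on $\Delta$. By flexibility the two contact structures can be identified near $\partial N\cup\Delta$. They can then be identified on the remaining ball by Eliashberg's uniqueness theorem for tight balls \cite{El}. So the universal cover of $N$ is tight.
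\end{rem}

\end{document}
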